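\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Floc}{\mathcal{F}_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Intrinsic and geodesic distances]{On intrinsic and geodesic distances of harmonic maps and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirichlet form, resistance form, intrinsic distance, geodesic distance, Kusuoka measure, Sierpi\'nski carpet}
\subjclass[2020]{Primary: 31C25. Secondary: 28A80, 31E05, 60J35}

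\begin{abstract}
A map of finite energy from a Dirichlet space to $\R^N$ defines two distances: the intrinsic distance of its energy measure, and the geodesic distance obtained by pulling back Euclidean length. Hino proved that they agree for harmonic maps on certain self-similar sets with three boundary points, and raised the problem of identifying them in general. We solve this problem for strongly local resistance forms. The geodesic distance never exceeds the intrinsic one. The two are equal when the Laplacian of the map is a measure and the space has finite Hausdorff dimension. This covers every post-critically finite self-similar set with a regular harmonic structure and every planar Sierpi\'nski carpet. As an application, we obtain Varadhan's formula in terms of the geodesic distance.

The assumption on the dimension is not needed when $N=1$. We show by an example that it cannot be omitted when $N=2$.
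\end{abstract}
\maketitle

\section{Introduction}

In this paper, $(X,d)$ is a locally compact separable metric space, $m$ is a Radon measure of full support, and $(\E,\F)$ is a strongly local regular Dirichlet form on $L^2(X,m)$. We assume that the form is of \emph{resistance type}: every $u\in\F$ has a continuous representative, and
\begin{equation}\label{eq:R}
 |u(x)-u(y)|^2\le d(x,y)\,\E(u)\quad\text{for all $x,y\in X$.}
\end{equation}
The model case is a strongly local regular resistance form in the sense of Kigami \cite{Kig01,Kig12}, with $d$ the resistance metric. We write $\Gamma(u)$ for the energy measure of $u$, and $\Floc$ for the continuous functions that are locally in $\F$.

Let $h=(h_1,\dots,h_N)\in\Floc^N$ and $\mu_h=\sum_i\Gamma(h_i)$. The \emph{intrinsic distance} and the \emph{geodesic distance} of $h$ are
\begin{align*}
 d_h(x,y)&=\sup\{f(y)-f(x)\colon f\in\Floc,\ \Gamma(f)\le\mu_h\},\\
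 \rho_h(x,y)&=\inf\{\ell(h\circ\gamma)\colon\gamma\text{ is a continuous curve in $X$ from $x$ to $y$}\},
\end{align*}
where $\ell$ is Euclidean length. Both are pseudometrics with values in $[0,\infty]$. We ask when they agree. The inequality $d_h\le\rho_h$ is a Sobolev-to-Lipschitz property: a gradient bound that holds $\mu_h$-almost everywhere has to control $f$ along \emph{every} curve, including curves contained in a null set.

\subsection{Intrinsic and geodesic distances}
On the Sierpi\'nski gasket, the geodesic distance of the harmonic embedding was introduced by Kigami \cite{Kig08}, and Kajino \cite{Kaj12} identified it with the intrinsic distance of the Kusuoka measure. The general problem was formulated by Hino, who proved the following. Here p.c.f.\ stands for post-critically finite.

\begin{proposition}[{\cite[Theorems 2.2 and 2.3]{Hin14}}]\label{prop:Hino}
Consider an irreducible strongly local regular Dirichlet form on a compact space $X$ with $\F\subset C(X)$, and let $h\in\F^N$.
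\begin{enumerate}
\item If $X$ has a finitely ramified cell structure, then $\rho_h\le d_h$.
\item Suppose that the form comes from a regular harmonic structure on a p.c.f.\ self-similar set with exactly three boundary points, and that the nondegeneracy conditions {\rm(B2)--(B4)} of \cite{Hin14} hold. If $h$ is harmonic, then $\rho_h=d_h$.
\end{enumerate}
\end{proposition}

Hino expected both statements to hold much more generally; see the introduction and Remark 2.6 of \cite{Hin14}. Statement (2) does not apply even to the tetrahedral gasket, and neither statement applies to the Sierpi\'nski carpet. We know of no later improvement. In a related direction, Hinz, Kelleher and Teplyaev \cite{HKT15} showed that suitable intrinsic metrics of compact local resistance spaces are geodesic metrics, which does not determine their length structure in terms of $h$.

Our first theorem dispenses with finite ramification.

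\begin{theorem}\label{thm:lower}
If $(\E,\F)$ is of resistance type, then $\rho_h\le d_h$ for every $h\in\Floc^N$.
\end{theorem}

In particular, $\rho_h(x,y)^2\le d(x,y)\mu_h(X)$ when $X$ is compact, so any two points are joined by a curve along which $h$ is rectifiable.

The opposite inequality fails for general $h$, already on the Sierpi\'nski gasket; see Example~\ref{ex:gasket}. We say that $h$ has a \emph{measure Laplacian} if for every compact $K\subset X$ there is a constant $C_K$ such that
\begin{equation}\label{eq:Lap}
 |\Gamma(h_i,\varphi)(X)|\le C_K\|\varphi\|_\infty
 \quad\text{for all $i$ and all $\varphi\in\F$ with $\supp\varphi\subset K$.}
\end{equation}
This includes harmonic functions and functions in the domain of the generator. The following is our main result.

\begin{theorem}\label{thm:main}
Let $(\E,\F)$ be of resistance type and let $h\in\Floc^N$ have a measure Laplacian. If $(X,d)$ has finite Hausdorff dimension, or if $N=1$, then $d_h=\rho_h$.
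\end{theorem}

No self-similarity, doubling property or heat kernel bound is assumed, and $h$ need not be injective. On the other hand, the restriction on the dimension cannot be removed.

\begin{theorem}\label{thm:counter}
For every $\eps>0$ there exist a form of resistance type on a compact space $X$, a map $h\in\F^2$ that is harmonic outside four points, and $x,y\in X$ such that $d_h(x,y)\ge1$ and $\rho_h(x,y)<\eps$.
\end{theorem}

Some assumption such as \eqref{eq:R} is also needed, since $d_h=\sqrt n\,\rho_h$ for the identity map of a ball in $\R^n$. For this reason Hino suggested dividing $\mu_h$ by the pointwise index of the form \cite[Remark 2.6]{Hin14}. The index equals one in Theorem~\ref{thm:counter}, so this correction does not restore the equality in general.

We outline the proof of Theorem~\ref{thm:main}. If $\Gamma(f)\le\mu_h$ and $f$ grows faster than the length of $h$ along a curve, then $h=\sigma(f)$ on a substantial part of the curve, where $\sigma$ is almost affine with slope less than one. We test \eqref{eq:Lap} with an anisotropic vector field to show that $(f,h)$ sends little energy near the graph of $\sigma$. By \eqref{eq:R}, this makes $f$ flat to a high order on that part of the curve, and an argument of Sard type gives a contradiction. The idea of pushing energy measures forward by harmonic maps and comparing with the capacity of points comes from Hino's work on martingale dimension \cite{Hin13}; see also \cite{CM26}. The use of test fields is modelled on the monotonicity formula for stationary varifolds.

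We now give two applications.

\subsection{Self-similar fractals}

\begin{corollary}\label{cor:fractals}
Let $K$ be a connected p.c.f.\ self-similar set with a regular harmonic structure, or a generalized Sierpi\'nski carpet of spectral dimension less than two with its canonical form. Then $d_h=\rho_h$ on $K$ whenever each $h_i$ is harmonic outside a finite set, belongs to the domain of the generator, or is the equilibrium potential between two disjoint closed sets. The equality also holds in every open $U\subset K$ for maps that are harmonic in $U$, when both distances are computed within $U$.
\end{corollary}

This includes the Sierpi\'nski gaskets of all dimensions and levels, all nested fractals, and all planar generalized carpets. In the p.c.f.\ case, it identifies the intrinsic distance of the Kusuoka measure with the geodesic distance in harmonic coordinates.

\subsection{Short-time asymptotics}
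The next formula was proved for the Sierpi\'nski gasket in \cite{Kaj12}.

\begin{corollary}\label{cor:Varadhan}
Under the assumptions of Theorem~\ref{thm:main}, suppose that $X$ is compact and that $\mu_h$ has full support. Then the heat kernel of $(\E,\F)$ on $L^2(X,\mu_h)$ satisfies
\[
 \lim_{t\to0^+}4t\log p_t(x,y)=-\rho_h(x,y)^2\quad\text{for all $x,y\in X$.}
\]
\end{corollary}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the facts about energy measures that we use. Theorems~\ref{thm:lower} and \ref{thm:main} are proved in Section~\ref{sec:main}, and the two corollaries in Section~\ref{sec:appl}. Section~\ref{sec:examples} contains the examples, including the proof of Theorem~\ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Energy measures}
Our reference is \cite[Section 3.2]{FOT11}. For $u,v\in\Floc$, the mutual energy measure $\Gamma(u,v)$ is a signed Radon measure that depends locally and bilinearly on $(u,v)$, and $\Gamma(u)=\Gamma(u,u)\ge0$. We normalize so that $\Gamma(u,v)(X)=\E(u,v)$ for $u,v\in\F$. If $u\in\Floc^n$ and $\psi\in C^1(\R^n)$, then $\psi(u)\in\Floc$ and
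\begin{equation}\label{eq:chain}
 \Gamma(\psi(u),v)=\sum_i\partial_i\psi(u)\,\Gamma(u_i,v),\qquad
 \Gamma(\psi(u))\le|\nabla\psi(u)|^2\sum_i\Gamma(u_i).
\end{equation}
The image of $\Gamma(u)$ under $u\in\F$ is absolutely continuous \cite[Theorem 4.3.8]{CF12}. In particular, energy measures have no atoms.

A \emph{cutoff} is a compactly supported $\chi\in\F$ with $0\le\chi\le1$. By regularity, there is a cutoff equal to one on any given compact set. If $u\in\Floc$, then $\chi u\in\F$ and
\begin{equation}\label{eq:cutoff}
 \E(\chi u)\le2\,\Gamma(u)(\supp\chi)+2\,\E(\chi)\sup_{\supp\chi}u^2.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $(u_n)\subset\Floc$ be locally uniformly bounded, with $\sup_n\Gamma(u_n)(K)<\infty$ for every compact $K$. Then a subsequence converges locally uniformly to some $u\in\Floc$, and along it $\Gamma(u)(B)\le\liminf_n\Gamma(u_n)(B)$ for every relatively compact Borel set $B$.
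\end{lemma}

\begin{proof}
For each cutoff $\chi$, the sequence $(\chi u_n)$ is bounded in $\F$ by \eqref{eq:cutoff}, hence equicontinuous by \eqref{eq:R}. So a subsequence of $(u_n)$ has a locally uniform limit $u$, and $\chi u_n\to\chi u$ weakly in $\F$. The seminorm $v\mapsto\Gamma(v)(B)^{1/2}$ is continuous on $\F$, and therefore weakly lower semicontinuous.
\end{proof}

\subsection{Lipschitz functions of coordinates}
We use the notation $\mu_\Psi=\sum_i\Gamma(\Psi_i)$ also for maps with countably many coordinates.

\begin{lemma}\label{lem:Lip}
Let $\Psi\colon X\to\ell^2$ be continuous, with coordinates in $\Floc$ and with $\mu_\Psi$ locally finite. Suppose that $u\colon X\to\R$ satisfies $|u(z)-u(z')|\le|\Psi(z)-\Psi(z')|$ in a neighbourhood of each point. Then $u\in\Floc$ and $\Gamma(u)\le\mu_\Psi$.
\end{lemma}

\begin{proof}
The claim is local, so by McShane's extension theorem we may assume that $u=\psi\circ\Psi$ with $\psi\colon\ell^2\to\R$ $1$-Lipschitz. Projection and mollification give smooth $1$-Lipschitz functions $\psi_n$ of the first $n$ coordinates that converge to $\psi$ pointwise. By \eqref{eq:chain} we have $\Gamma(\psi_n\circ\Psi)\le\mu_\Psi$, and Lemma~\ref{lem:compact} applies.
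\end{proof}

\section{Comparison of the two distances}\label{sec:main}

\subsection{Chains and curves}
We approximate $\rho_h$ by lengths of discrete chains, as Hino did using vertices of cells \cite{Hin14}. For a map that is not injective, chains need not recover lengths of curves; compare \cite{Pet11}. We therefore perturb $h$ to an embedding first.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\chi_j$ be cutoffs equal to one on increasing compact sets whose interiors cover $X$. The sum $g_0=\sum_j(1-\chi_j)$ is locally finite, so $g_0\in\Floc$, and $g_0$ has compact sublevel sets. Choose compactly supported $g_1,g_2,\ldots\in\F$ that separate points, with $\|g_i\|_\infty^2+\E(g_i)\le2^{-i}$, and put $g=(g_i)_{i\ge0}$. For $\eps\in(0,1)$, the map $\Psi=(h,\eps g)$ is a homeomorphism of $X$ onto a subset $Y$ of $\ell^2$ that meets every closed ball in a compact set.

Fix $x,y\in X$ and $0<T<\rho_h(x,y)$. For $\delta>0$, let $u_\delta(z)$ be the infimum of $\sum_i|\Psi(z_i)-\Psi(z_{i-1})|$ over the finite chains from $x$ to $z$ in which every summand is less than $\delta$. We claim that $u_\delta(y)>T$ for some $\delta$. Otherwise, for each $\delta\in(0,1)$ there is a polygonal path from $\Psi(x)$ to $\Psi(y)$ of length at most $T+\delta$ that stays within distance $\delta$ of the compact set $Y\cap\overline B(\Psi(x),T+1)$. By the Arzel\`a--Ascoli theorem, these paths subconverge to a curve in $Y$ of length at most $T$. Its preimage $\gamma$ joins $x$ to $y$ and has $\ell(h\circ\gamma)\le T$, which is impossible.

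For such a $\delta$, let $f_\eps=\min\{u_\delta,T\}$. Then $f_\eps(x)=0$, $f_\eps(y)=T$, and $|f_\eps(z)-f_\eps(z')|\le|\Psi(z)-\Psi(z')|$ whenever the right-hand side is less than $\delta$. Lemma~\ref{lem:Lip} gives $\Gamma(f_\eps)\le\mu_h+\eps^2\mu_g$. Letting $\eps\to0$ and using Lemma~\ref{lem:compact}, we obtain $f\in\Floc$ with $\Gamma(f)\le\mu_h$ and $f(y)-f(x)=T$. Thus $d_h(x,y)\ge T$.
\end{proof}

\subsection{Energy near a steep graph}
Given $\theta\in(0,1)$ and $\eta\in(0,1]$, we call $\sigma\colon\R\to\R^N$ a \emph{$(\theta,\eta)$-path} if there is $a\in\R^N$ with $|a|\le\theta$ such that $s\mapsto\sigma(s)-sa$ is $\eta$-Lipschitz. The goal of this subsection is to estimate the energy of $h$ near the set $\{h=\sigma(f)\}$. We start by constructing the test field.

\begin{lemma}\label{lem:field}
For $\theta,\eps\in(0,1)$ there are $\eta,c\in(0,1)$ with the following property. Let $a\in\R^N$ with $|a|\le\theta$, let $\delta>0$, and put $M(y)=(\delta^2+|y|^2)^{1/2}$. Then there is a smooth $V\colon\R^N\to\R^N$ such that $|V|\le2M^\eps$ and
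\begin{equation}\label{eq:field}
 \sum_k\big\langle v^k,DV(y)(v^k-t^kb)\big\rangle\ge c\,M(y)^{\eps-1}
\end{equation}
for all $y\in\R^N$, all $b$ with $|b-a|\le\eta$, and all finite families $(t^k,v^k)\in\R\times\R^N$ with $\sum_k|t^k|^2\le\sum_k|v^k|^2=1$.
\end{lemma}

\begin{proof}
After a rotation, $a=\alpha e_1$ with $0\le\alpha\le\theta$. Write $y=(y_1,y')$ and set
\[
 \beta=\frac{\eps(1-\theta^2)}2,\qquad\lambda=\eps\beta,\qquad\kappa=\frac{\lambda^2}2,\qquad
 W(y)=(\delta^2+\kappa^2y_1^2+|y'|^2)^{1/2}.
\]
Since $\kappa M\le W\le M$, we have $M^{\eps-1}\le W^{\eps-1}\le\kappa^{-1}M^{\eps-1}$. Define
\[
 V(y)=\big(\lambda y_1M^{\eps-1},\ y'W^{\eps-1}\big).
\]
Then $|V|\le2M^\eps$, and the two components of $DV(y)u$ are
\[
 \lambda M^{\eps-1}\Big(\nu u_1-(1-\eps)\frac{y_1\langle y',u'\rangle}{M^2}\Big)
 \quad\text{and}\quad
 W^{\eps-1}\Big(u'-(1-\eps)\frac{\kappa^2y_1u_1+\langle y',u'\rangle}{W^2}\,y'\Big),
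\]
where $\nu=1-(1-\eps)y_1^2/M^2\in[\eps,1]$. In particular, $\|DV\|\le4\kappa^{-1}M^{\eps-1}$.

Suppose first that $b=a$. We suppress the index $k$ and write $u=v-ta=(v_1-\alpha t,v')$ and $w=(\sum|v'|^2)^{1/2}\le1$. We have
\[
 \sum v_1u_1\ge\frac12\sum(v_1^2-\theta^2t^2)\ge\frac{1-\theta^2-w^2}2,\qquad
 \sum|v_1||v'|\le w,\qquad\sum|u_1||v'|\le2w.
\]
Since $|y_1||y'|\le M^2/2$, the first component contributes to the sum in \eqref{eq:field} at least
\[
 \lambda M^{\eps-1}\Big(\beta-\frac{w^2}2-\frac w2\Big)\ge\lambda(\beta-w)M^{\eps-1}.
\]
Since $\kappa|y_1||y'|\le W^2/2$, the second contributes at least
\[
 W^{\eps-1}(\eps w^2-\kappa w)\ge W^{\eps-1}\Big(\frac{\eps w^2}2-\frac{\kappa^2}{2\eps}\Big)
 \ge\Big(\frac{\eps w^2}2-\frac{\kappa}{2\eps}\Big)M^{\eps-1}.
\]
Using $\eps w^2/2-\lambda w\ge-\lambda^2/(2\eps)$, we see that the total is at least
\[
 \Big(\lambda\beta-\frac{\lambda^2}{2\eps}-\frac\kappa{2\eps}\Big)M^{\eps-1}=\frac{\eps\beta^2}4M^{\eps-1}.
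\]
Replacing $a$ by $b$ changes the sum by at most $\eta\|DV\|$. So $c=\eps\beta^2/8$ and $\eta=c\kappa/4$ have the required property.
\end{proof}

\begin{proposition}\label{prop:tube}
Let $h\in\Floc^N$ have a measure Laplacian, let $f\in\Floc$ satisfy $\Gamma(f)\le\mu_h$, let $\sigma$ be a $(\theta,\eta)$-path, and let $K\subset X$ be compact.
\begin{enumerate}
\item If $\eps\in(0,1)$ and $\eta=\eta(\theta,\eps)$ is as in Lemma~\ref{lem:field}, then $\int_K|h-\sigma(f)|^{\eps-1}\,d\mu_h<\infty$.
\item If $N=1$ and $\theta+\eta<1$, then there is a constant $C$ such that $\mu_h(K\cap\{|h-\sigma(f)|\le2\delta\})\le C\delta$ for all $\delta\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The mutual energy measures of $f,h_1,\dots,h_N$ are absolutely continuous with respect to $\mu_h$, and their densities form a positive semidefinite matrix at $\mu_h$-almost every point. At such a point, write the matrix as $\sum_k(t^k,v^k)\otimes(t^k,v^k)$. Our assumptions give $\sum_k|t^k|^2\le\sum_k|v^k|^2=1$ almost everywhere.

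For $\delta\in(0,1)$, let $\sigma_\delta$ be a mollification of $\sigma$ with $|\sigma_\delta-\sigma|\le\delta$. It satisfies $|\sigma_\delta'-a|\le\eta$, where $a$ is the vector associated with $\sigma$. Put $y=h-\sigma_\delta(f)$, and fix a cutoff $\chi$ equal to one on $K$. For a smooth $V\colon\R^N\to\R^N$, the chain rule gives
\[
 \sum_i\Gamma(h_i,\chi V_i(y))
 =\chi\sum_k\big\langle v^k,DV(y)(v^k-t^k\sigma_\delta'(f))\big\rangle\,\mu_h+\sum_iV_i(y)\,\Gamma(h_i,\chi).
\]
We integrate over $X$ and use \eqref{eq:Lap} to obtain
\begin{equation}\label{eq:variation}
 \int\chi\sum_k\big\langle v^k,DV(y)(v^k-t^k\sigma_\delta'(f))\big\rangle\,d\mu_h\le C\sup_{\supp\chi}|V(y)|,
\end{equation}
with $C$ independent of $\delta$ and $V$.

For (1), take $V$ from Lemma~\ref{lem:field}. The right-hand side of \eqref{eq:variation} is bounded uniformly in $\delta$, and hence so is $\int_K(\delta^2+|y|^2)^{(\eps-1)/2}\,d\mu_h$. Fatou's lemma gives the claim.

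For (2), take $V(y)=\arctan(y/\delta)$. The sum in \eqref{eq:variation} is then at least $(1-\theta-\eta)\delta/(\delta^2+y^2)$, and $|y|\le3\delta$ on the set in question.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The following proposition is slightly more precise than we need, as it involves only the dimension of the curve.

\begin{proposition}\label{prop:curve}
Let $h\in\Floc^N$ have a measure Laplacian, let $f\in\Floc$ satisfy $\Gamma(f)\le\mu_h$, and let $\gamma\colon[0,1]\to X$ be continuous. If the image of $\gamma$ has finite Hausdorff dimension, or if $N=1$, then
\[
 f(\gamma(1))-f(\gamma(0))\le\ell(h\circ\gamma).
\]
\end{proposition}

\begin{proof}
Suppose not. We may assume that $f(\gamma(0))=0$ and $T=f(\gamma(1))>\ell(h\circ\gamma)$. For $s\in[0,T]$, let $x_s$ be the first point of $\gamma$ at which $f$ takes the value $s$. These points are distinct and occur in the order of $s$. Hence $\zeta(s)=h(x_s)$ has total variation less than $T$. It is therefore differentiable almost everywhere, with $\int_0^T|\zeta'|\,ds<T$. Choose $\theta\in(0,1)$ so that $\{|\zeta'|\le\theta\}$ has positive measure.

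If $N\ge2$, choose $\eps\in(0,1)$ with $1/\eps$ larger than the dimension of the image of $\gamma$, and let $\eta=\eta(\theta,\eps)$. If $N=1$, let $\eta=(1-\theta)/2$. There is $a$ with $|a|\le\theta$ such that $\{|\zeta'-a|<\eta/2\}$ has positive measure. Every $s$ in this set satisfies, for some $k\in\mathbb N$,
\[
 |\zeta(s')-\zeta(s)-(s'-s)a|\le\eta|s'-s|\quad\text{whenever $|s'-s|<1/k$.}
\]
Fixing a suitable $k$ and an interval of length less than $1/k$, we find a set $S\subset[0,T]$ of positive outer measure on which $\zeta(s)-sa$ is $\eta$-Lipschitz. Extend this function to $\R$ with the same Lipschitz constant. This produces a $(\theta,\eta)$-path $\sigma$ with $h(x_s)=\sigma(s)$ for $s\in S$. We reach a contradiction by showing that $S$ is a null set.

Write $\Phi=(f,h)$ and $p_s=(s,\sigma(s))$. Then $\mu_\Phi\le2\mu_h$, and
\begin{equation}\label{eq:points}
 \Phi(x_s)=p_s\quad\text{and}\quad|\Phi(x_{s'})-p_s|\ge|s'-s|\quad\text{for $s\in S$ and $s'\in[0,T]$.}
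\end{equation}
Fix a cutoff $\chi$ equal to one on the image of $\gamma$, and let $K=\supp\chi$.

\emph{The case $N\ge2$.} Since $\sigma$ is $2$-Lipschitz, $|f-s|+|h-\sigma(f)|\le4|\Phi-p_s|$. Consequently,
\[
 \int_\R|\Phi-p_s|^{\eps-2}\,ds\le\frac{32}{1-\eps}\,|h-\sigma(f)|^{\eps-1}.
\]
By Proposition~\ref{prop:tube} (1) and Tonelli's theorem, $\int_K|\Phi-p_s|^{\eps-2}\,d\mu_h<\infty$ for almost every $s$. Take such an $s\in S$ and let $u_\delta=(\delta^2+|\Phi-p_s|^2)^{\eps/4}$ for $\delta\in(0,1)$. By \eqref{eq:chain}, $\Gamma(u_\delta)\le|\Phi-p_s|^{\eps-2}\mu_h$. So \eqref{eq:cutoff} gives $\E(\chi u_\delta)\le C_s$, with $C_s$ independent of $\delta$. We apply \eqref{eq:R} to $\chi u_\delta$, let $\delta\to0$, and use \eqref{eq:points} to get
\[
 |s'-s|^\eps\le C_s\,d(x_{s'},x_s)\quad\text{for all $s'\in[0,T]$.}
\]
Let $S_j$ be the set of those $s$ for which $C_s\le j$. The map $x_s\mapsto s$ is H\"older continuous with exponent $1/\eps$ on $\{x_s\colon s\in S_j\}$, and this set has zero $(1/\eps)$-dimensional Hausdorff measure. Hence each $S_j$ is a null set, and so is $S$.

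\emph{The case $N=1$.} If $|\Phi-p_s|<\delta$, then $|f-s|<\delta$ and $|h-\sigma(f)|\le2\delta$. Thus Proposition~\ref{prop:tube} (2) gives
\[
 \int_\R\delta^{-2}\mu_h(K\cap\{|\Phi-p_s|<\delta\})\,ds\le2C.
\]
By Fatou's lemma, for almost every $s$ the integrand stays bounded along some sequence $\delta\to0$. Take such an $s\in S$ and let $u_\delta=\psi((\Phi-p_s)/\delta)$, where $\psi$ is smooth, compactly supported in the open unit disc, and $\psi(0)=1$. Then $\E(\chi u_\delta)\le C_s$ along the sequence. By \eqref{eq:R} and \eqref{eq:points}, we get $1\le C_s\,d(x_{s'},x_s)$ for every $s'\ne s$. So $x_s$ is an isolated point of the separable set $\{x_{s'}\colon s'\in[0,T]\}$. There are only countably many such points, and again $S$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking the supremum over $f$ and the infimum over $\gamma$ in Proposition~\ref{prop:curve} gives $d_h\le\rho_h$. The opposite inequality is Theorem~\ref{thm:lower}.
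\end{proof}

\section{Self-similar fractals and heat kernels}\label{sec:appl}

When $X$ is compact, we call $u\in\F$ \emph{harmonic outside a finite set} $Z$ if $\E(u,\varphi)=0$ for all $\varphi\in\F$ vanishing on $Z$. Then $\E(u,\cdot)$ is a linear combination of point evaluations, so $u$ has a measure Laplacian.

\begin{proof}[Proof of Corollary~\ref{cor:fractals}]
In the p.c.f.\ case, let $d$ be the resistance metric. It induces the topology of $K$ and has finite Hausdorff dimension \cite[Theorems 3.3.4 and 4.2.1]{Kig01}. For a carpet, the assumption says that the walk dimension $d_w$ exceeds the Euclidean Hausdorff dimension $d_f$. The heat kernel bounds of \cite{BB99} then imply, by \cite{GHL03}, that $|u(x)-u(y)|^2\le C|x-y|^{d_w-d_f}\E(u)$ for $u\in\F$. So we may take for $d$ a multiple of $|x-y|^{\min\{1,d_w-d_f\}}$.

We check \eqref{eq:Lap} for the remaining nonobvious case. Let $u$ be the equilibrium potential that equals $1$ on $A$ and $0$ on $B$. By the Markov property, it minimizes the energy among functions that are at least $1$ on $A$ and at most $0$ on $B$. Hence $\E(u,2u-1\pm\varphi)\ge0$ when $|\varphi|\le1$, that is, $|\E(u,\varphi)|\le2\E(u)$.

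Finally, the part of the form on an open set $U$ is strongly local and regular \cite[Theorem 4.4.3]{FOT11}, and it inherits \eqref{eq:R}. Thus Theorem~\ref{thm:main} applies both on $K$ and on $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Varadhan}]
By Theorem~\ref{thm:main}, it suffices to prove the formula with $d_h$. Since $X$ is compact, $(\E,\F)$ is a resistance form whose resistance metric induces the topology of $X$. For every finite measure of full support, it is therefore a conservative regular Dirichlet form with a continuous heat kernel, and points have positive capacity \cite[Chapters 9 and 10]{Kig12}. Write $\mu=\mu_h$.

By \eqref{eq:R}, we have the Nash inequality $\|u\|_2^4\le\|u\|_\infty^2\|u\|_1^2\le C(\E(u)+\|u\|_2^2)\|u\|_1^2$ with respect to $\mu$. Davies's method, in the form of \cite[Theorem 3.25]{CKS87}, then gives
\[
 p_t(x,y)\le C_\eps t^{-1}\exp\big(-\lambda(f(y)-f(x))+(1+\eps)\lambda^2t\big)
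\]
for $\eps,t\in(0,1)$, $\lambda>0$ and $\Gamma(f)\le\mu$. Optimizing yields $\limsup_{t\to0}4t\log p_t(x,y)\le-d_h(x,y)^2$.

For the lower bound, note that $p_s(y,y)\ge1/\mu(X)$ for all $s>0$, by the Cauchy--Schwarz inequality. So we may assume that $x\ne y$. Let $\tilde p$ be the heat kernel for $\tilde\mu=\mu+\delta_x+\delta_y$. In our normalization, the theorem of Hino and Ram\'irez \cite{HR03} states that
\[
 \lim_{t\to0}4t\log\int_A\!\int_B\tilde p_t\,d\tilde\mu\,d\tilde\mu
 =-\Big(\sup_{\Gamma(f)\le\tilde\mu}\big(\operatorname*{ess\,inf}_Bf-\operatorname*{ess\,sup}_Af\big)\Big)^2
\]
for sets $A,B$ of positive measure. Energy measures have no atoms, so the choice $A=\{x\}$, $B=\{y\}$ gives $4t\log\tilde p_t(x,y)\to-d_h(x,y)^2$.

The diffusion for $\tilde\mu$ is a time change of the diffusion for $\mu$ \cite[Theorem 6.2.1]{FOT11}, and it is slower because $\tilde\mu\ge\mu$. If $\tau$ is the hitting time of $y$, then
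\[
 \tilde p_t(x,y)\le\tilde{\mathbb P}_x(\tau\le t)\le\mathbb P_x(\tau\le t)\le\mu(X)\,p_{(1+\eps)t}(x,y).
\]
The last step uses the strong Markov property and the lower bound for $p_s(y,y)$. Letting $t\to0$ and then $\eps\to0$ completes the proof.
\end{proof}

\section{Examples where the distances differ}\label{sec:examples}

\subsection{The assumption on the Laplacian}

\begin{example}\label{ex:gasket}
Let $K$ be the Sierpi\'nski gasket with corners $p_1,p_2,p_3$ and cells $K_w$, and let $L$ be the side from $p_2$ to $p_3$. Then $K\setminus L$ is the union of the cells $K_{w1}$, where $w$ ranges over the finite words in the letters $2$ and $3$. Let $g$ be harmonic with $g(p_2)\ne g(p_3)$. By the harmonic extension rule, each cell carries at least $1/15$ of the energy of $g$ in its parent. Hence $\Gamma(g)(L)=0$.

Let $h_w$ vanish outside $K_{w1}$, and on $K_{w1}$ let it be the distance from $g$ to the set of values of $g$ at the three corners of $K_{w1}$. Then $h_w\in\F$, and $\Gamma(h_w)$ is the restriction of $\Gamma(g)$ to $K_{w1}$. So $h=\sum_wh_w$ belongs to $\F$, vanishes on $L$, and satisfies $\Gamma(h)=\Gamma(g)$. Therefore $\rho_h(p_2,p_3)=0<|g(p_2)-g(p_3)|\le d_h(p_2,p_3)$.
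\end{example}

\subsection{Networks in equilibrium}
The space in Theorem~\ref{thm:counter} is a limit of finite networks. By a \emph{network} we mean a graph with positive conductances $c_e$, together with a position $h(x)\in\R^2$ for each vertex $x$. Distinct vertices may have the same position. The \emph{force} at $x$ is
\[
 F(x)=\sum_{e=xy}c_e\,(h(y)-h(x)).
\]
The forces of a finite network are \emph{balanced}, meaning that $\sum F(x)=0$ and $\sum h(x)\wedge F(x)=0$. Under an affine change of the positions, forces transform by its linear part.

The next lemma says that a square under tension can absorb any small balanced load. It is a quantitative instance of a standard principle for tensegrity frameworks \cite{RW81}.

\begin{lemma}\label{lem:frame}
There is $c_0>0$ with the following property. Let $\omega>0$, let $\mathcal N$ be a finite network with positions in $[-1/2,1/2]^2$, and let $B$ be a nonempty set of vertices such that $F=0$ outside $B$ and $\sum_B|F|\le c_0\omega$. Add four vertices at the points of $Z=\{\pm1\}^2$. Then we can join every vertex of $B$ to every vertex of $Z$ with conductance at least $c_0\omega/\#B$, and any two vertices of $Z$ with conductance at least $\omega/4$, so that the force becomes zero on $\mathcal N$ and $-2\omega z$ at each $z\in Z$.
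\end{lemma}

Note that $-2\omega z$ is the force that the two diagonals of $Z$ would exert if they had conductance $\omega$.

\begin{proof}
For $p\in[-1/2,1/2]^2$, the numbers $\lambda_z(p)=(1+p_1z_1)(1+p_2z_2)/4$ are at least $1/16$, have sum one, and satisfy $\sum_z\lambda_z(p)z=p$. Join $x\in B$ to $z\in Z$ with conductance
\[
 16\Big(|F(x)|+\frac{c_0\omega}{\#B}\Big)\lambda_z(h(x))-\frac{\langle F(x),z\rangle}4\ge\frac{c_0\omega}{\#B}.
\]
Since $\sum_zz=0$ and $\sum_zz\otimes z=4I$, these edges cancel $F(x)$. Their conductances have sum at most $32c_0\omega$. The remaining forces act on $Z$, are balanced, and have total size at most $100c_0\omega$.

Now give the six edges between vertices of $Z$ the conductance $\omega/2$, which adds the force $-2\omega z$ at $z$. The square with its diagonals is infinitesimally rigid, so the linear map from these six conductances to the balanced forces on $Z$ is onto. If $c_0$ is small enough, changing each of them by at most $\omega/4$ cancels the remaining forces.
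\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Fix a large integer $A$, and put $q_0=A$, $q_i=Ai^2$ and $\omega_i=2^i$ for $i\ge1$. Below, $c$ and $C$ denote positive absolute constants. Each vertex receives a position $h\in\R^2$ and a level $f\in\R$. Writing $\Delta$ for the increment along an edge, we arrange that
\begin{equation}\label{eq:admissible}
 |\Delta f|\le|\Delta h|\quad\text{along every edge.}
\end{equation}

A \emph{cell} of generation $i$ has a centre in $\R^2$, a level $s$, a size $r_i$, and six vertices. Its four \emph{corners} have level $s$, and they form a rectangle about the centre with half-sides $3r_i$ and $Ar_i$. Its two \emph{poles} have levels $s\pm r_i/2$ and lie within distance $r_i/(2q_{i-1})$ of the centre. The two diagonals of the rectangle are \emph{provisional} edges of conductance $\omega_i$.

We start from one cell of generation one with $r_1=1$. We then repeatedly replace the diagonals of each cell by a network that exerts the same forces and contains cells of the next generation. The replacement turns tension along the long side of the rectangle into a larger tension in the perpendicular direction. This is what allows $\omega_i$ to grow.

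\smallskip
\emph{Step 1: a lattice in equilibrium.}
Consider a cell of generation $i$, and write $q=q_i$, $r=r_i$, $\omega=\omega_i$. Choose coordinates in which its level is zero and its rectangle is $[-3r,3r]\times[-Ar,Ar]$. Put
\[
 J=Aq,\quad n=J^3,\quad M=2^{n+1}J+1,\quad r_{i+1}=\frac rM,\quad
 \ell_k=\frac{2^{n-k}r_{i+1}}q,\quad\kappa=\frac{4\omega}{n+1}.
\]
Observe that $J\ell_0\le r/(2q)$. Let $g(j)=\max\{J-|j|,0\}$. For $0\le k\le n$ and $|j|\le J$, define
\[
 \pi_k(j,\pm1)=g(j),\qquad
 \pi_k(j,0)=1+2(n-k)\mathbf 1_{\{j=0\}}+k\mathbf 1_{\{|j|=J\}},\qquad
 P_k(j)=\sum_{\tau=-1}^1\pi_k(j,\tau),
\]
and let $\pi_k(j,\cdot)=0$ for $|j|>J$. The second difference of $g$ is $\mathbf 1_{\{|j|=J\}}-2\cdot\mathbf 1_{\{j=0\}}$, so
\begin{equation}\label{eq:mass}
 \sum_{\tau=-1}^1\pi_k(j-\tau,\tau)=P_{k+1}(j)\quad\text{for $k<n$,}
 \qquad\text{and}\qquad\sum_jP_k(j)\le7n.
\end{equation}

Take vertices $(k,a,j)$ with $0\le k\le n$, $a\in\mathbb Z$ and $|j|\le J$, and set
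\[
 h(k,a,j)=\ell_k\,(a+j,\,3q),\qquad f(k,a,j)=q\ell_ka.
\]
For $k<n$ and $\tau,\xi\in\{-1,0,1\}$, join $(k,a,j)$ to $(k+1,\,2a-2\tau+\xi,\,j+\tau)$ with conductance $\kappa\,2^{-|\xi|}\pi_k(j,\tau)$, omitting the edge if this number is zero. Along this edge,
\[
 \Delta h=\ell_{k+1}(\xi-\tau-j,\,-3q),\qquad\Delta f=q\ell_{k+1}(\xi-2\tau),
\]
so \eqref{eq:admissible} holds. By symmetry in $\tau$ and $\xi$, the edges from $(k,a,j)$ to layer $k+1$ exert on it the force
\begin{equation}\label{eq:force}
 -\kappa\ell_kP_k(j)\,(j,\,3q).
\end{equation}
If $k\ge1$, the edges from $(k,a,j)$ to layer $k-1$ are indexed by $\tau$ and by $\xi\equiv a\pmod2$. They have conductance $\kappa\,2^{-|\xi|}\pi_{k-1}(j-\tau,\tau)$ and increment $\ell_k(j-\xi,3q)$. By \eqref{eq:mass}, their total force is the negative of \eqref{eq:force}.

Add a mirror copy of this network, reflected in the first coordinate axis and with the same levels. Join $(n,a,j)$ to the mirror image of $(n,a,-j)$ with conductance $\kappa P_n(j)/2$. This edge has $\Delta f=0$ and exerts the force \eqref{eq:force} with $k=n$. Hence all forces vanish outside the two copies of layer $0$.

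For each $a$, the two edges with $k=n$ and $j=\pm J$ have conductance $\kappa(n+1)/2=\omega_{i+1}$. They are the diagonals of a rectangle with centre $(ar_{i+1}/q,0)$, half-sides $Ar_{i+1}$ and $3r_{i+1}$, and level $ar_{i+1}$.

\smallskip
\emph{Step 2: the replacement.}
Keep only the vertices with $|a|\le2^kJ$ and the edges between them. This leaves $M$ of the rectangles. For $b\in\mathbb Z+1/2$ with $|b|\le M/2$, add a vertex with position $(br_{i+1}/q,0)$ and level $br_{i+1}$. With these vertices as poles, the rectangles become $M$ cells of generation $i+1$, and consecutive cells share a pole. The two extreme new poles have levels $\pm r/2$. Join each of them to the old pole of the same level by an edge of conductance $\kappa$, called a \emph{link}. Along a link, $\Delta f=0$ and $|\Delta h|\le r/q_{i-1}$.

Let $\mathcal N$ be the network formed by the new vertices and the two old poles. Its levels lie in $[-r/2,r/2]$. Its positions lie in $[-r,r]^2$, because $2J\ell_0\le r$ and $3q\ell_0\le r$. Let $B$ consist of the vertices in layer $0$, the vertices that lost an edge, and the ends of the links. The force vanishes outside $B$, and on $B$ it has three sources.
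\begin{itemize}
\item In layer $0$ there are $2J+1$ values of $a$, and $\sum_j|j|P_0(j)\le CJ^3=Cn$. By \eqref{eq:force}, the first components have total size at most $C\kappa nJ\ell_0\le C\omega r/q$. The second components have total size at most $C\kappa nJ\ell_0q\le C\omega r$.
\item If an edge from $(k,a,j)$ to layer $k+1$ has exactly one end that was kept, then $|a|$ differs from $2^kJ$ by at most one. For each $k$, such edges have total conductance at most $C\kappa n$ and satisfy $|\Delta h|\le CJ\ell_k$. Summing over $k$, their removal creates forces of total size at most $C\kappa nJ\ell_0\le C\omega r/q$.
\item The links create forces of total size at most $4\kappa r/q_{i-1}\le C\omega r/A$.
\end{itemize}
The same count shows that $\#B\le CJ^4$.

Divide the first coordinate by $3r$ and the second by $Ar$. Since $q\ge A$, we obtain $\sum_B|F|\le C\omega/A$. So Lemma~\ref{lem:frame} applies once $A$ exceeds an absolute constant, with the old corners as $Z$. We delete the old diagonals and insert $\mathcal N$ together with the edges given by the lemma. The edges from $B$ to the corners have $|\Delta h|\ge2r$ and $|\Delta f|\le r/2$, and the edges between corners have $\Delta f=0$. Thus \eqref{eq:admissible} is preserved. The forces at the old vertices are unchanged, and the forces at the new vertices are zero.

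All inserted edges other than the diagonals of the new cells are called \emph{permanent}. Each has conductance at least $c\,\omega/J^4$. Every vertex of the lattice is joined to $B$ by at most $n$ permanent edges, since a vertex outside $B$ has an edge to the preceding layer.

\smallskip
\emph{Step 3: the Dirichlet space.}
Let $G$ be the union of the permanent edges of all generations, each regarded as a copy of $[0,1]$. Extend $f$ and $h$ affinely to the edges. Let $\F$ consist of the functions on $G$ that are absolutely continuous on each edge and satisfy
\[
 \E(u)=\sum_ec_e\int_e|u'|^2\,dt<\infty.
\]
The graph $G$ is connected and locally finite. Let $d(x,y)=\sup\{|u(x)-u(y)|^2\colon\E(u)\le1\}$ be its effective resistance metric, and let $X$ be the completion of $(G,d)$.

The distance $d$ is at most the sum of $1/c_e$ along any connecting path. By the end of Step 2, the permanent edges that replace one cell of generation $i$ form a set of diameter at most $CnJ^4/\omega_i=C(Ai)^{14}2^{-i}$. This set contains the six vertices of the cell and the corners of the new cells. The permanent edges that come from the cell and all its descendants therefore have diameter at most
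\begin{equation}\label{eq:diam}
 C\sum_{j\ge i}(Aj)^{14}2^{-j},
\end{equation}
which tends to zero as $i\to\infty$. Hence $G$ is totally bounded and $X$ is compact.

Every $u\in\F$ extends continuously to $X$, and the formula for $d$ remains valid on $X$. In particular, \eqref{eq:R} holds and the algebra $\F$ separates points. So $\F$ is dense in $C(X)$, and $(\E,\F)$ is a strongly local regular Dirichlet form for any finite measure of full support. Its energy measures are carried by $G$, with $\Gamma(u)=c_e|u'|^2\,dt$ on the edge $e$. In particular, its index is one.

\smallskip
\emph{Step 4: harmonicity.}
Let $G_i$ be the finite network present just before the cells of generation $i$ are replaced. Its forces vanish except on the set $Z_1$ of corners of the first cell, where they do not depend on $i$. Summation by parts gives
\begin{equation}\label{eq:parts}
 \sum_{e\in G_i}c_e\,\Delta\varphi\,\Delta h=-\sum_{z\in Z_1}\varphi(z)F(z)
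\end{equation}
for every function $\varphi$ on the vertices. Taking $\varphi=h_1$ and $\varphi=h_2$, we see that $\sum_{e\in G_i}c_e|\Delta h|^2$ does not depend on $i$. Hence $h\in\F^2$. By \eqref{eq:admissible}, also $f\in\F$ and $\Gamma(f)\le\mu_h$.

Now let $\varphi\in\F$. There are $1/r_i$ cells of generation $i$, and $r_i\le4^{1-i}$. So the provisional edges of $G_i$ satisfy $\sum c_e|\Delta h|^2\le CA^2\omega_ir_i\to0$. They also satisfy $\sum c_e|\Delta\varphi|^2\le4\E(\varphi)$, because the ends of each are later joined by a permanent edge of conductance at least $\omega_i/4$. By the Cauchy--Schwarz inequality, their contribution to \eqref{eq:parts} tends to zero. We conclude that $(\E(h_1,\varphi),\E(h_2,\varphi))=-\sum_{z\in Z_1}\varphi(z)F(z)$. Thus $h$ is harmonic outside the four points of $Z_1$.

\smallskip
\emph{Step 5: a short curve.}
Let $x$ and $y$ be the lower and the upper pole of the first cell. Then $d_h(x,y)\ge f(y)-f(x)=1$.

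Assign the interval $[0,1]$ to the first cell. Inductively, divide the interval of a cell into $M+2$ equal parts. Let $\gamma$ run along the two links on the first and the last part, and assign the other parts to the $M$ new cells in increasing order of level. Consecutive cells share a pole, and \eqref{eq:diam} tends to zero. So $\gamma$ extends to a continuous curve in $X$ from $x$ to $y$.

The curve $h\circ\gamma$ is the uniform limit of the polygonal paths obtained by replacing its part in each cell of generation $i$ by the segment between the positions of the poles. These segments have total length at most $1/q_{i-1}$. The links created by replacing generation $j$ have total length at most $2/q_{j-1}$. Therefore
\[
 \rho_h(x,y)\le\ell(h\circ\gamma)\le\sum_{j\ge0}\frac2{q_j}<\frac6A.
\]
Choosing $A>6/\eps$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BB99} M.~T. Barlow and R.~F. Bass, \emph{Brownian motion and harmonic analysis on Sierpinski carpets}, Canad. J. Math. \textbf{51} (1999), 673--744.

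\bibitem{CKS87} E.~A. Carlen, S.~Kusuoka and D.~W. Stroock, \emph{Upper bounds for symmetric Markov transition functions}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 245--287.

\bibitem{CM26} A.~Chen and M.~Murugan, \emph{Bounding martingale dimension by spectral dimension}, preprint (2026), arXiv:2610.39312.

\bibitem{CF12} Z.-Q. Chen and M.~Fukushima, \emph{Symmetric Markov processes, time change, and boundary theory}, Princeton University Press, 2012.

\bibitem{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second ed., de Gruyter, 2011.

\bibitem{GHL03} A.~Grigor'yan, J.~Hu and K.-S. Lau, \emph{Heat kernels on metric measure spaces and an application to semilinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2065--2095.

\bibitem{Hin13} M.~Hino, \emph{Upper estimate of martingale dimension for self-similar fractals}, Probab. Theory Related Fields \textbf{156} (2013), 739--793.

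\bibitem{Hin14} M.~Hino, \emph{Geodesic distances and intrinsic distances on some fractal sets}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 181--205.

\bibitem{HR03} M.~Hino and J.~A. Ram\'irez, \emph{Small-time Gaussian behavior of symmetric diffusion semigroups}, Ann. Probab. \textbf{31} (2003), 1254--1295.

\bibitem{HKT15} M.~Hinz, D.~J. Kelleher and A.~Teplyaev, \emph{Metrics and spectral triples for Dirichlet and resistance forms}, J. Noncommut. Geom. \textbf{9} (2015), 359--390.

\bibitem{Kaj12} N.~Kajino, \emph{Heat kernel asymptotics for the measurable Riemannian structure on the Sierpinski gasket}, Potential Anal. \textbf{36} (2012), 67--115.

\bibitem{Kig01} J.~Kigami, \emph{Analysis on fractals}, Cambridge University Press, 2001.

\bibitem{Kig08} J.~Kigami, \emph{Measurable Riemannian geometry on the Sierpinski gasket: the Kusuoka measure and the Gaussian heat kernel estimate}, Math. Ann. \textbf{340} (2008), 781--804.

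\bibitem{Kig12} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.

\bibitem{Pet11} A.~Petrunin, \emph{On intrinsic isometries to Euclidean space}, St. Petersburg Math. J. \textbf{22} (2011), 803--812.

\bibitem{RW81} B.~Roth and W.~Whiteley, \emph{Tensegrity frameworks}, Trans. Amer. Math. Soc. \textbf{265} (1981), 419--446.

\end{thebibliography}

\end{document}
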